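\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title{Seshadri constants below one on surfaces of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a minimal complex surface of general type and let $x\in X$. Bauer and Szemberg proved that if the Seshadri constant $\varepsilon(K_X,x)$ lies strictly between $0$ and $1$, then it equals $(m-1)/m$ for an integer $m\geq 2$. They left open whether every $m$ occurs. We show that the answer is negative: one always has $m\leq 36$. The same bound holds for all nef and big adjoint line bundles on surfaces. In the other direction, we construct surfaces with ample canonical bundle which realize the values $2/3$, $3/4$, $4/5$ and $5/6$.
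\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ denotes a smooth projective surface over $\CC$. Given a nef line bundle $A$ on $X$ and a point $x\in X$, Demailly \cite{Dem} measured the positivity of $A$ near $x$ by the \emph{Seshadri constant}
$$\varepsilon(A,x):=\inf_{C\ni x}\frac{A\cdot C}{\mult_xC}.$$
Here $C$ runs over the integral curves through $x$. Allowing all effective divisors through $x$ gives the same number.

If $A$ is ample, then $\varepsilon(A,x)\geq 1$ at a very general point, by a theorem of Ein and Lazarsfeld \cite{EL}. At special points there is no such restriction. Examples of Miranda \cite[Example 5.2.1]{Laz} show that the constant can be arbitrarily small, and in fact every positive rational number occurs \cite[Proposition 2.1]{BS2}.

The canonical bundle is more constrained. Bauer and Szemberg \cite[Theorem 1]{BS1} showed that if $K_X$ is nef and big and $0<\varepsilon(K_X,x)<1$, then $\varepsilon(K_X,x)$ belongs to the sequence
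$$\frac12,\ \frac23,\ \frac34,\ \ldots,\ \frac{m-1}{m},\ \ldots$$
They also showed that $m\geq 4$ forces $K_X^2=1$, and they gave examples with the value $1/2$. In \cite{BS2} they extended this study to adjoint bundles $K_X+L$ with $L$ nef. See \cite{Sz} for surfaces of Picard number one. Whether all members of the sequence occur is left open in \cite{BS1}, and the problem is recorded again in \cite[Section 6.7]{Primer}.

In this paper we show that only finitely many occur. By Theorem \ref{thm-bound} we always have $m\leq 36$, both for the canonical bundle and for adjoint bundles. In particular these Seshadri constants never lie in the interval $(35/36,1)$. The reason is that, after blowing up $x$, a curve computing the value $(m-1)/m$ has arithmetic genus at most one, while its canonical degree grows with $m$. This brings the logarithmic Miyaoka--Yau inequality into play, much as in the work on negative curves in \cite{Neg}.

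On the other hand, the range $m\geq 4$ is not empty. In Theorem \ref{thm-examples} we realize $m=3,4,5,6$ on explicit surfaces with $K_X^2=p_g=1$. We do not determine which of the remaining integers $7\leq m\leq 36$ occur.

We write $\equiv$ for numerical equivalence and $e(\,\cdot\,)$ for the topological Euler characteristic.

\section{Small values of the canonical Seshadri constant}\label{sec-examples}

The problem of Bauer and Szemberg is the following.

\begin{question}\label{question}
Is there, for every $m\geq 2$, a minimal surface of general type $X$ and a point $x\in X$ with $\varepsilon(K_X,x)=(m-1)/m$?
\end{question}

For $m=2$ such surfaces are given in \cite[Example 1.3]{BS1}. We begin with the next four cases.

\begin{theorem}\label{thm-examples}
Let $m\in\{3,4,5,6\}$. There is a smooth surface $X$ with $K_X$ ample and $K_X^2=p_g(X)=1$, and a point $x\in X$, such that
$$\varepsilon(K_X,x)=\frac{m-1}{m}.$$
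\end{theorem}

We will compute the constant by exhibiting two curves.

\begin{lemma}\label{lem-twoCurves}
Let $A$ be an ample line bundle with $A^2=1$ and let $m\geq 2$. Suppose that $C\in|(m-1)A|$ and $D\in|mA|$ satisfy
$$\mult_xC=m,\qquad \mult_xD=m-1,$$
and that they have no common tangent at $x$. Then $\varepsilon(A,x)=(m-1)/m$.
\end{lemma}

\begin{proof}
The divisor $C$ shows that $\varepsilon(A,x)\leq (m-1)/m$. An integral curve $\Gamma$ through $x$ is not a component of both $C$ and $D$. If it is not a component of $C$, then $(m-1)A\cdot\Gamma\geq m\mult_x\Gamma$. If it is not a component of $D$, then $mA\cdot \Gamma\geq(m-1)\mult_x\Gamma$. In both cases $A\cdot\Gamma/\mult_x\Gamma\geq (m-1)/m$.
\end{proof}

\subsection{The surfaces}
Canonical models of surfaces with $K^2=p_g=1$ are complete intersections of two sextics in $\P=\P(1,2,2,3,3)$; see \cite{Cat}. Let $t,y_1,y_2,z_1,z_2$ be the coordinates on $\P$, so that
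$$\Sing\P=\{t=y_1=y_2=0\}\cup\{t=z_1=z_2=0\}.$$
Put $\lambda_1=y_1+y_2$ and $\lambda_2=y_1-y_2$. For $i=1,2$ consider the sextic
$$W_i=z_i^2-ty_iz_i+y_i^2\lambda_i$$
and the forms $P_{i,k}$ of degree $k+2$ defined by
$$P_{i,0}=y_i,\qquad P_{i,1}=z_i,\qquad P_{i,k+1}=tP_{i,k}-\lambda_iP_{i,k-1}.$$
This is the classical Chebyshev-type recurrence attached to the continued fraction of a root of $W_i$. We need only
\begin{align*}
P_{i,2}&=tz_i-y_i\lambda_i,\\
P_{i,3}&=(t^2-\lambda_i)z_i-ty_i\lambda_i,\\
P_{i,4}&=t(t^2-2\lambda_i)z_i-y_i\lambda_i(t^2-\lambda_i).
\end{align*}

Fix $m\in\{3,4,5,6\}$ and let $j=m-3$. The forms
$$S=P_{1,j},\qquad T=P_{2,j+1}$$
have degrees $m-1$ and $m$. For a form $a$ of degree $4-j$ and a number $b\in\CC^*$, let $X_{a,b}\subset\P$ be defined by the two sextics
$$F=W_2-aS,\qquad G=W_1-bP_{2,4}.$$
It contains the point $x=(1:0:0:0:0)$.

\begin{lemma}\label{lem-smooth}
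There is a pair $(a,b)$ with $a(x)\neq0$ such that $X_{a,b}$ is a smooth surface disjoint from $\Sing\P$.
\end{lemma}

\begin{proof}
First take $a=\alpha t^{4-j}$, with $(\alpha,b)\in\CC^2$ general, and write $X=X_{a,b}$.

\emph{The chart $t=1$.} In this chart the hypersurfaces $\{F=0\}$ and $\{G=0\}$ move in pencils with base loci
$$B_1=\{W_2=S=0\},\qquad B_2=\{W_1=P_{2,4}=0\}.$$
We claim that both hypersurfaces are smooth. By Bertini's theorem it is enough to look at the base loci.

At a singular point of $\{F=0\}$ on $B_1$ we have $W_2=\partial W_2/\partial z_2=0$, and hence
\begin{equation}\label{eqn-disc}
y_2^2(4\lambda_2-1)=0.
\end{equation}
If $j=1$ or $j=2$, there is no singular point, because $\partial F/\partial z_1=-\alpha$. If $j=3$, then $S=\partial S/\partial z_1=0$ gives $(y_1,y_2)=(0,1)$, which contradicts \eqref{eqn-disc}. If $j=0$, then $y_1=0$, and \eqref{eqn-disc} gives $y_2\in\{0,-1/4\}$. Thus $\partial F/\partial y_1=y_2^2-\alpha\neq 0$.

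At a singular point of $\{G=0\}$ on $B_2$ we get in the same way $y_1^2(4\lambda_1-1)=0$. But $P_{2,4}=\partial P_{2,4}/\partial z_2=0$ gives $(y_1,y_2)=(1/2,0)$, which is not a solution. This proves the claim.

Now apply Bertini's theorem to each pencil restricted to the general member of the other. It shows that in this chart $X$ is smooth of dimension two outside $B_1\cap B_2$.

To find $B_1\cap B_2$, suppose that $W_i=P_{i,k}=0$ at some point. If $y_i=0$, then $z_i=0$. If $y_i\neq 0$, then $\tau=z_i/y_i$ satisfies $\tau^2=\tau-\lambda_i$. The recurrence then gives $P_{i,k}=y_i\tau^k$, so $\tau=0$ and $z_i=\lambda_i=0$. In both cases $z_i=y_i\lambda_i=0$. Since $y_1\lambda_1$ and $y_2\lambda_2$ have no common zero except the origin, we get $B_1\cap B_2=\{x\}$. At $x$ we have $dG=-b\,dz_2$, while $dF=-\alpha\,dy_1$ for $j=0$ and $dF=-\alpha\,dz_1$ for $j\geq1$. So $X$ is smooth at $x$ as well.

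\emph{The locus $t=0$.} Here the equations become
$$z_2^2+f=0,\qquad z_1^2+g=0,$$
where $f=y_2^2\lambda_2$ and $g=y_1^2\lambda_1-by_2\lambda_2^2$. The binary cubics $f$ and $g$ are coprime, and $g$ has distinct roots because $b$ is general. So at every point of $X$ with $t=0$ we have $(y_1,y_2)\neq(0,0)$ and $(z_1,z_2)\neq(0,0)$. Hence $X$ misses $\Sing \P$. Moreover the Jacobian matrix of these two equations has rank two unless $z_2=0$ and $df=0$. This happens only at
$$o=(0:1:0:\sqrt{-1}:0).$$
Note that $S(o)=(\sqrt{-1})^j\neq0$ and $\partial G/\partial z_1(o)\neq0$.

\emph{The point $o$.} If $j=3$, then $\partial F/\partial z_1(o)=0$ and $\partial F/\partial t(o)=-\alpha S(o)\neq0$. So $X$ is smooth at $o$ and we are done.

If $j\leq2$, keep $b$ fixed and let $a$ vary over all forms of degree $4-j$. Let $U\subset\{G=0\}$ be the open set of points outside $\Sing\P$ where $dG\neq0$ and $S\neq0$. It contains $o$. The forms of degree $4-j\in\{2,3,4\}$ have no common zero outside $\Sing \P$. By Bertini's theorem, $X_{a,b}\cap U$ is therefore a smooth surface for general $a$.

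Next consider the set of those $a$ for which $X_{a,b}$ either meets $\Sing\P$, or has a point outside $U$ where $dF$ and $dG$ are dependent. This set is closed, because $\{G=0\}\setminus U$ is complete. It does not contain $\alpha t^{4-j}$. So a general $a$ has all the required properties.
\end{proof}

\subsection{The multiplicities}
Let $X=X_{a,b}$ be as in Lemma \ref{lem-smooth}. We write $\ord$ for the order of vanishing at $x$ of a function germ on $X$. Initial forms are regarded as forms on the tangent plane $T_xX$.

\begin{lemma}\label{lem-orders}
We have $\ord S=m$ and $\ord T=m-1$, and the initial forms of $S$ and $T$ are coprime.
\end{lemma}

\begin{proof}
Work in the chart $t=1$. Let $\tau_i=\lambda_i+\lambda_i^2+\cdots$ be the solution of $\tau_i^2=\tau_i-\lambda_i$ which vanishes at $x$. Put
$$u_i=z_i-y_i\tau_i,\qquad \delta_i=1-2\tau_i.$$
Then
$$W_i=u_i(u_i-\delta_iy_i),\qquad P_{i,k}=y_i\tau_i^k+c_{i,k}u_i,$$
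where $c_{i,k}$ is the coefficient of $z_i$ in $P_{i,k}$. We have $c_{i,k}(x)=1$ for $k\geq1$. The equations of $X$ now read
\begin{align}
aS&=u_2(u_2-\delta_2y_2),\label{eqn-F}\\
W_1&=b\,(y_2\tau_2^4+c_{2,4}u_2).\label{eqn-G}
\end{align}
In particular $\ord S\geq2$ and $\ord u_2\geq2$.

We claim that $\ord W_1=j+2$, with initial form
$$w=\begin{cases}u_1^2&\text{if }j=0,\\ y_1^2\lambda_1^j&\text{if }j\geq1.\end{cases}$$
If $j=0$, then $y_2,u_1$ are local coordinates on $X$ and $y_1=S$ has order at least two. The claim follows.

If $j\geq1$, then $y_1,y_2$ are local coordinates and $n=\ord u_1\geq2$. Hence $\ord W_1=n+1$. By \eqref{eqn-G} we get $\ord u_2\geq\min\{n+1,5\}$, and then \eqref{eqn-F} gives
\begin{equation}\label{eqn-ordS}
\ord S\geq\min\{n+2,6\}.
\end{equation}
On the other hand $S=y_1\tau_1^j+c_{1,j}u_1$. If $n\leq j$, then $\ord S=n\leq 3$, contrary to \eqref{eqn-ordS}. So $n\geq j+1$ and $\ord S\geq j+3$. The initial form of $u_1$ must therefore be $-y_1\lambda_1^j$, which proves the claim.

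Put $h=y_2\lambda_2^{j+1}$. On $T_xX$ the forms $w$ and $h$ are coprime of degree $j+2$. (For $j=0$ we have $h=-y_2^2$ there.) By \eqref{eqn-G}, the initial form of $u_2$ is
$$v=\begin{cases}w/b&\text{if }j\leq2,\\ w/b-h&\text{if }j=3.\end{cases}$$
In either case $v$ is nonzero and coprime to $h$. By \eqref{eqn-F}, the initial form of $S$ is a nonzero multiple of $y_2v$, of degree $j+3=m$. The initial form of $T=y_2\tau_2^{j+1}+c_{2,j+1}u_2$ is $h+v$, of degree $m-1$. It is coprime to both $v$ and $h$. As $y_2$ divides $h$, it is coprime to $y_2v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-examples}]
The surface $X$ is a smooth complete intersection of two sextics in $\P$ which avoids $\Sing\P$. By the standard properties of weighted complete intersections \cite{Dol}, it is connected, and
$$K_X=\OO_X(6+6-11)=\OO_X(1),\qquad K_X^2=\frac{6\cdot6}{2\cdot2\cdot3\cdot3}=1.$$
So $K_X$ is ample, and $H^0(X,K_X)$ is spanned by $t$. By Lemma \ref{lem-orders}, the divisors $C=\{S=0\}$ and $D=\{T=0\}$ on $X$ satisfy the hypotheses of Lemma \ref{lem-twoCurves} with $A=K_X$.
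\end{proof}

\section{The logarithmic Miyaoka--Yau inequality}\label{sec-miyaoka}

Theorem \ref{thm-examples} shows that several more members of the sequence $(m-1)/m$ occur. To show that the sequence eventually stops, we need to bound the canonical degree of curves of small genus. We use the following form of Miyaoka's theorem.

\begin{theorem}[Miyaoka {\cite[Theorem 1.1]{Miy}}; see also {\cite[Section 2]{Neg}}]\label{thm-miyaoka}
Let $Y$ be a smooth complex projective surface of nonnegative Kodaira dimension and let $\Gamma\subset Y$ be a smooth irreducible curve. Then
$$(K_Y+\Gamma)^2\leq3\bigl(e(Y)-e(\Gamma)\bigr).$$
\end{theorem}

The next lemma is the low-genus case of the bound on negative curves deduced from this inequality in \cite[Section 2]{Neg}. We include the short proof.

\begin{lemma}\label{lem-genusOne}
Let $Y$ be as in Theorem \ref{thm-miyaoka} and let $\Gamma\subset Y$ be an integral curve with $p_a(\Gamma)\leq1$. Then
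$$K_Y\cdot\Gamma\leq 3e(Y)-K_Y^2.$$
\end{lemma}

\begin{proof}
Put $\beta(Y)=3e(Y)-K_Y^2$. If $\Gamma$ is smooth of genus $g$, then adjunction gives
$$(K_Y+\Gamma)^2=K_Y^2+K_Y\cdot\Gamma+2g-2.$$
So Theorem \ref{thm-miyaoka} says that
\begin{equation}\label{eqn-smoothCurve}
K_Y\cdot\Gamma\leq\beta(Y)+4(g-1),
\end{equation}
which suffices for $g\leq 1$.

If $\Gamma$ is singular, then $p_a(\Gamma)=1$ and its only singularity is a node or an ordinary cusp. Blow up this point. The strict transform is smooth and rational, its canonical degree is $K_Y\cdot\Gamma+2$, and $\beta$ increases by $4$. Now \eqref{eqn-smoothCurve} gives $K_Y\cdot\Gamma+2\leq\beta(Y)$.
\end{proof}

\section{The bound for adjoint line bundles}\label{sec-bound}

We can now answer Question \ref{question} in the negative. The canonical bundle is the case $L=\OO_X$ of the following theorem.

\begin{theorem}\label{thm-bound}
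Let $X$ be a smooth complex projective surface and let $L$ be a nef line bundle such that $A=K_X+L$ is nef and big. If $0<\varepsilon(A,x)<1$, then
$$\varepsilon(A,x)=\frac{m-1}{m}\qquad\text{for an integer $m$ with }2\leq m\leq36.$$
Moreover, if $m\geq4$, then $L\equiv0$, the surface $X$ is minimal of general type with $K_X^2=1$ and $p_g(X)\leq1$, and $m\leq18\,\chi(\OO_X)$.
\end{theorem}

\begin{proof}
Since $0<\varepsilon(A,x)<1$, the Seshadri constant is the infimum of $A\cdot C/\mult_xC$ over the integral curves $C$ satisfying
\begin{equation}\label{eqn-small}\tag{$\ast$}
0<A\cdot C<\mult_xC.
\end{equation}
By Proposition \ref{prop-curves} below, these quotients lie in a finite set. So the infimum is attained by one of these curves, and the proposition gives all the assertions.
\end{proof}

It remains to analyze the curves which satisfy \eqref{eqn-small}.

\begin{proposition}\label{prop-curves}
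Let $X$, $L$ and $A$ be as in Theorem \ref{thm-bound}. Let $C$ be an integral curve satisfying \eqref{eqn-small} and put $m=\mult_xC$. Then $A\cdot C=m-1$. If $m\geq4$, then $L\equiv0$, $K_X^2=1$, $p_g(X)\leq1$, and
$$m\leq18\,\chi(\OO_X)\leq36.$$
\end{proposition}

We keep this notation for the rest of the proof and write $d=A\cdot C$.

\subsection{Reduction to the canonical bundle}
A point of multiplicity $m$ lowers the genus by at least $\binom m2$. Combining this with adjunction and the Hodge index theorem, we obtain
\begin{equation}\label{eqn-basic}
m(m-1)-2\leq 2p_a(C)-2=C^2+d-L\cdot C\leq\frac{d^2}{A^2}+d.
\end{equation}
The first step is the argument of Bauer and Szemberg \cite{BS1,BS2}.

\begin{lemma}\label{lem-BS}
We have $d=m-1$. If $m\geq4$, then $A^2=1$.
\end{lemma}

\begin{proof}
If $d\leq m-2$, then \eqref{eqn-basic} gives $m(m-1)-2\leq(m-1)(m-2)$. Hence $m\leq2$ and $d\leq0$, contrary to \eqref{eqn-small}. So $d=m-1$. If $A^2\geq2$, then \eqref{eqn-basic} gives $d^2-2\leq d^2/2$. Hence $d\leq2$, that is, $m\leq3$.
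\end{proof}

\begin{lemma}\label{lem-canonical}
If $m\geq4$, then $L\equiv0$. In particular $X$ is a minimal surface of general type with $K_X^2=1$.
\end{lemma}

\begin{proof}
Put $s=L\cdot A\geq0$. Since $A^2=1$, we can write
$$C\equiv dA+C_0,\qquad L\equiv sA+L_0,$$
with $C_0$ and $L_0$ in the negative definite space $A^\perp$. As $m(m-1)=d^2+d$, the first inequality in \eqref{eqn-basic} becomes
$$-C_0^2+L\cdot C\leq2.$$
Both terms on the left are nonnegative, so each is at most $2$. Also $-L_0^2\leq s^2$, because $L^2\geq0$. The Cauchy--Schwarz inequality on $A^\perp$ therefore gives $|L_0\cdot C_0|\leq s\sqrt2$. Since $d\geq3$, we get
$$2\geq L\cdot C=sd+L_0\cdot C_0\geq s(3-\sqrt2),$$
and so $s\leq1$. But $A^2+K_X\cdot A=2-s$ is even by Riemann--Roch. Hence $s=0$. Then $L_0^2=0$, and $L\equiv0$.
\end{proof}

\subsection{Bounding the multiplicity}
We first bound the invariants of $X$.

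\begin{lemma}\label{lem-pg}
If $m\geq4$, then $p_g(X)\leq1$, and hence $\chi(\OO_X)\leq2$.
\end{lemma}

\begin{proof}
If $p_g(X)\geq2$, there is a divisor $D\in|K_X|$ through $x$. Since $D\cdot C=m-1<\mult_xC$, the curve $C$ is a component of $D$. As $K_X$ is nef, this gives
$$1=K_X\cdot D\geq K_X\cdot C=m-1\geq3,$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-curves}]
By the three preceding lemmas, we only need to show that $m\leq18\,\chi(\OO_X)$ when $m\geq4$. Let $Y$ be the blow up of $X$ at $x$ and let $\Gamma\subset Y$ be the strict transform of $C$. Then $Y$ is of general type and $K_Y^2=0$. Noether's formula gives $e(Y)=12\,\chi(\OO_X)$.

The last inequality in \eqref{eqn-basic} reads $2p_a(C)-2\leq m(m-1)$. Therefore
$$p_a(\Gamma)=p_a(C)-\binom m2\leq1.$$
Furthermore $K_Y\cdot\Gamma=K_X\cdot C+m=2m-1$. By Lemma \ref{lem-genusOne},
$$2m-1\leq 3e(Y)-K_Y^2=36\,\chi(\OO_X).$$
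Since $m$ is an integer, $m\leq18\,\chi(\OO_X)$.
\end{proof}

Let $M$ be the set of integers $m\geq2$ for which $(m-1)/m$ is a Seshadri constant of the canonical bundle of a minimal surface of general type. Together with \cite[Example 1.3]{BS1}, Theorems \ref{thm-examples} and \ref{thm-bound} give
$$\{2,3,4,5,6\}\subseteq M\subseteq\{2,3,\ldots,36\}.$$

\begin{example}
For $m=6$, the construction of Section \ref{sec-examples} gives the surface $X\subset\P(1,2,2,3,3)$ with equations
\begin{align*}
z_2^2-ty_2z_2+y_2^2\lambda_2&=\alpha t\bigl((t^2-\lambda_1)z_1-ty_1\lambda_1\bigr),\\
z_1^2-ty_1z_1+y_1^2\lambda_1&=b\bigl(t(t^2-2\lambda_2)z_2-y_2\lambda_2(t^2-\lambda_2)\bigr),
\end{align*}
where $\lambda_1=y_1+y_2$, $\lambda_2=y_1-y_2$, and $\alpha,b\in\CC$ are general. It is smooth and $K_X$ is ample. The quintic $(t^2-\lambda_1)z_1=ty_1\lambda_1$ cuts out a member of $|5K_X|$ with multiplicity $6$ at $x=(1:0:0:0:0)$, and $\varepsilon(K_X,x)=5/6$.
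\end{example}

\end{document}
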